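# The Grassmannian relations for spherical separoids from a single cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strausz proved that the mod 2 cohomology ring of the Grassmannian $G(d,n-1)$ is a ring retract of that of every poset of spherical separoids containing the realizable ones. We give a shorter and more elementary proof of the full theorem. The Stiefel–Whitney classes and all their relations come from one factorization $t^{n-1}=e(t)\,q(t)$. To obtain it, we write an explicit cocycle, supported on alternating chains, as a multiple of the generator of a free module of rank one. We also answer Strausz's question on Whitney duality.

## 1. The theorem

All cohomology has coefficients in $\mathbb F_2$. A finite poset $Q$ is regarded as a space whose open sets are the up-sets. Its order complex is $\|Q\|$, and $H^*(Q)=H^*(\|Q\|)$ by McCord's theorem, quoted below.

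Fix $1\le d\le n-2$, and put $N=n-1$ and $\ell=N-d$. Let $P$ be the set of sign vectors in $\{+,-,0\}^n$ that contain both a $+$ and a $-$, ordered coordinatewise by $0<+$ and $0<-$. Let $\Sigma$ be the unit sphere of $V=\{x\in\mathbb R^n:\sum x_i=0\}$. The map $\operatorname{sign}:\Sigma\to P$ is continuous.

An *acyclic separoid* $S$ is given by an up-set $R_S=-R_S\subseteq P$, its set of Radon partitions. Its *Radon complex* is the open set $\Sigma_S=\operatorname{sign}^{-1}(R_S)$. Separoids are ordered by $S\le T$ if $R_T\subseteq R_S$.

Let $G\cong G(d,n-1)$ be the Grassmannian of $\ell$-planes in $V$, with tautological bundle $\gamma$. For $W\in G$, the sign vectors of $W\setminus0$ generate an up-set, which is the *realizable* separoid $M_W$.

A poset $\mathcal B$ of acyclic separoids is *admissible* if it contains every $M_W$ and, for each $S\in\mathcal B$, the space $\Sigma_S$ has the mod 2 homology of $S^{\ell-1}$. The *realization map*
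$$f:G\to\mathcal B,\qquad W\mapsto M_W,$$
is continuous, because $f^{-1}(\mathcal B_{\ge S})=\{W:W\cap\Sigma\subseteq\Sigma_S\}$ is open. Put
$$A=H^*(\|\mathcal B\|),\qquad E=\{(S,Z)\in\mathcal B\times P:Z\in R_S\},\qquad \widehat E=E/\pm ,$$
where $E$ has the product order and the involution is $(S,Z)\mapsto(S,-Z)$. Since $Z$ and $-Z$ have no common upper bound, $E\to\widehat E$ is a double cover. Let $w\in H^1(\widehat E)$ be its class.

**Theorem** (Strausz [12, Theorem W]). *Let $\mathcal B$ be admissible.*

**(a)** *$H^*(\widehat E)$ is a free $A$-module with basis $1,w,\dots,w^{\ell-1}$. Hence there are unique classes $w_i\in H^i(\|\mathcal B\|)$, natural under inclusions of admissible posets, with $w^\ell+w_1w^{\ell-1}+\dots+w_\ell=0$.*

**(b)** *$f^*w_i=w_i(\gamma)$.*

**(c)** *If $\sum_j\bar w_j=(1+w_1+\dots+w_\ell)^{-1}$, then $\bar w_j=0$ for all $j>d$.*

**(d)** *There is a unique ring homomorphism $s:H^*(G)\to A$ with $s(w_i(\gamma))=w_i$, and $f^*s=\mathrm{id}$. So $f^*$ is a split surjection of rings.*

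The basic example is the acyclic MacPhersonian, the poset of acyclic oriented matroids $M$ of rank $d+1$ on $[n]$. Here $R_M$ is generated by the nonzero vectors of $M$. Sending $Z\in R_M$ to the largest vector below it is a deformation retraction onto the poset of nonzero vectors. That poset is an $(\ell-1)$-sphere by the Folkman–Lawrence theorem [7].

### Previous work

Anderson and Davis [1] constructed Stiefel–Whitney classes for matroid bundles and proved a split surjectivity theorem in mod 2 cohomology for the ordinary MacPhersonian; see also [2]. They use spherical quasifibrations and Quillen's Theorem B.

The theorem above is the leading result of [12], and the proof there is the only one I know. It works with the quotients by $\pm$ and rests on five preparatory results:

1. a regular cell decomposition identifying $\|P\|/\pm$ with $\mathbb RP^{n-2}$;
2. a comparison between double covers of finite spaces, quotient posets and their order complexes;
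3. a computation of the cohomology ring of the quotient of a homology sphere by a free involution;
4. a Leray–Hirsch theorem over finite spaces;
5. a push-forward computation of Segre coefficients.

### What is new

The proof below uses none of these five results. In Section 2, the classes and their relations are produced together by linear algebra on functions of chains, with no quotient space. In Section 3, we recognize the same complex as a cellular mapping cone, which gives (a). The short passage from (a) and (c) to (b) and (d) is as in [12]. Section 4, which the proof does not need, gives a local cocycle formula for the $w_i$ and answers the question on Whitney duality in [12].

The ideas have classical sources. Alternating simplices are due to Ky Fan [6], and Panina and Živaljević [11] studied them in triangulated sphere bundles. Divisibility of Stiefel–Whitney polynomials is the theme of Dold's parametrized Borsuk–Ulam theorem for vector bundles [5]. Step 2 below follows the double complex approach to the Thom isomorphism in Bott and Tu [4].

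### Results quoted

We use three classical facts, all of which are also used in [12].

**McCord** [9, Theorems 2 and 6]. For a finite poset $Q$, the map $\mu:\|Q\|\to Q$ that sends a point to the largest vertex of its support is a natural weak equivalence. A continuous map $g:X\to Q$ is a weak equivalence if every $g^{-1}(Q_{\ge y})$ is contractible.

**Definition of Stiefel–Whitney classes** [8, Ch. 17]. Let $x$ be the class of the double cover $S(\gamma)\to\mathbb P(\gamma)$. The $w_i(\gamma)\in H^i(G)$ are the unique classes with $x^\ell+w_1(\gamma)x^{\ell-1}+\dots+w_\ell(\gamma)=0$.

**Borel** [3]. The $\mathbb F_2$-algebra $H^*(G)$ is generated by $w_1(\gamma),\dots,w_\ell(\gamma)$, subject only to $\bar w_{d+1}(\gamma)=\dots=\bar w_N(\gamma)=0$.

## 2. The factorization

We need only two properties of the data.

**(i)** In $P$, the elements $Z$ and $-Z$ have no common upper bound, and every chain has at most $N$ elements.

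**(ii)** The sets $R_S$ are symmetric, they shrink as $S$ grows, and $\|R_S\|$ has the cohomology of $S^{\ell-1}$.

The bound in (i) holds because supports have between $2$ and $n$ elements. For (ii), the map $\operatorname{sign}:\Sigma_S\to R_S$ is a weak equivalence by McCord's criterion. Indeed, the preimage of $P_{\ge Z}$ is the intersection of $\Sigma$ with a nonempty convex cone in $V\setminus0$, so it is contractible.

Let $t$ be a variable of degree $1$.

**Proposition 1.** *There are classes $w_i,v_i\in H^i(\|\mathcal B\|)$ such that the polynomials*
$$e=t^\ell+w_1t^{\ell-1}+\dots+w_\ell,\qquad q=t^d+v_1t^{d-1}+\dots+v_d$$
*satisfy $eq=t^N$ in $A[t]$.*

*Proof.* A *pair* $(\sigma,\tau)$ consists of a nonempty chain $\sigma$ in $\mathcal B$ and a possibly empty chain $\tau$ in $R_{\max\sigma}$. Let $K$ be the space of functions from pairs to $\mathbb F_2[t]$. With the convention $\varphi(\varnothing,\tau)=0$, define
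$$(D\varphi)(\sigma,\tau)=\sum_{Z\in\tau}\varphi(\sigma,\tau\setminus Z)+\sum_{S\in\sigma}\varphi(\sigma\setminus S,\tau)+t\bigl(\varphi(\sigma,\tau)+\varphi(\sigma,-\tau)\bigr).\tag{1}$$
The three operators on the right commute and each has square zero, so $D^2=0$.

Place the function with value $t^j$ at $(\sigma,\tau)$, and $0$ elsewhere, in column $\dim\sigma+j$ and row $\#\tau$. Its degree is the sum of these two numbers. Then $K$ is a first-quadrant double complex. The vertical differential $D_v$ is the first operator in (1), and the horizontal differential $D_h$ is the sum of the other two.

Let $C$ be the simplicial cochain algebra of $\|\mathcal B\|$ with coefficients in $\mathbb F_2[t]$, so that $H^*(C)=A[t]$. It acts on $K$ by the cup product in the first variable:
$$(a\varphi)(S_0<\dots<S_p,\ \tau)=\sum_{i=0}^p a(S_0<\dots<S_i)\,\varphi(S_i<\dots<S_p,\ \tau).$$
The usual Leibniz rule makes $H^*(K)$ an $A[t]$-module. Evaluation at the empty chain,
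$$\varepsilon:K\to C,\qquad(\varepsilon\varphi)(\sigma)=\varphi(\sigma,\varnothing),$$
is a $C$-linear cochain map.

**Step 1. There is a cocycle $\psi$ of degree $N$ with $\varepsilon\psi=t^N$.**

Colour $P$ red and blue so that $Z$ and $-Z$ always have different colours. Put
$$\psi(\sigma,\tau)=t^{N-\#\tau}$$
if $\sigma$ has one element and the colours of $\tau$, read upwards, are red, blue, red, and so on. This includes $\tau=\varnothing$. Put $\psi(\sigma,\tau)=0$ otherwise. The exponent is nonnegative by (i), and $\varepsilon\psi=t^N$.

The second operator in (1) kills $\psi$, because $\psi(\{S\},\tau)$ does not depend on $S$. It remains to check the other two when $\sigma$ has one element and $\tau\ne\varnothing$.

- If the colours of $\tau$ alternate, then exactly one deletion from $\tau$ contributes, and exactly one of $\tau,-\tau$ contributes. Both contributions equal $t^{N-\#\tau+1}$.
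- If two consecutive elements of $\tau$ have the same colour, then only the deletions of these two elements can contribute, and they contribute equally.

Hence $D\psi=0$.

**Step 2. $H^*(K)$ is a free $A[t]$-module on one generator $u$ of degree $\ell$.**

For fixed $\sigma$, the operator $D_v$ is the augmented coboundary of $\|R_{\max\sigma}\|$. By (ii), the vertical cohomology of $K$ lies entirely in row $\ell$, where it equals
$$\overline K=\prod_\sigma\widetilde H^{\ell-1}(\|R_{\max\sigma}\|)[t].$$
Let $K'\subseteq K$ consist of the rows below $\ell$ and the vertical cocycles in row $\ell$. The inclusion and the projection
$$K\longleftarrow K'\longrightarrow\overline K\tag{2}$$
are $C$-linear maps of double complexes. They are isomorphisms on the cohomology of each column, and hence on total cohomology, by filtering by columns and using the five lemma.

Each group $\widetilde H^{\ell-1}(\|R_S\|)$ is $\mathbb F_2$. The involution must act trivially on it, so the third operator in (1) vanishes on $\overline K$. Thus $\overline K$ is just $C$ with degrees raised by $\ell$, provided that for $S\le T$ the restriction
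$$\widetilde H^{\ell-1}(\|R_S\|)\to\widetilde H^{\ell-1}(\|R_T\|)$$
is nonzero.

To see that it is, apply (2) to the one-element poset $\{S\}$. It identifies $H^N(K)$ with $\widetilde H^{\ell-1}(\|R_S\|)\,t^d$, compatibly with restriction from $R_S$ to $R_T$. Restriction takes the cocycle $\psi$ for $\{S\}$ to the cocycle $\psi$ for $\{T\}$. The latter is not a coboundary, because $\varepsilon\psi=t^N$ is nonzero in $H^*(\mathrm{point})[t]$. This proves Step 2.

**Step 3. Divide.**

Write $[\psi]=qu$, and put $e=\varepsilon_*u$. These elements of $A[t]$ are homogeneous, with $\deg q=d$ and $\deg e=\ell$. Applying $\varepsilon_*$ gives
$$t^N=qe.$$
The coefficients of $t^d$ in $q$ and of $t^\ell$ in $e$ have product $1$ in $H^0(\|\mathcal B\|)$. This ring is a product of copies of $\mathbb F_2$, so both coefficients equal $1$. ∎

## 3. Proof of the theorem

Let $e$ be the polynomial just constructed.

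**Proposition 2.** *Pullback from $\mathcal B$, together with $t\mapsto w$, induces an isomorphism $A[t]/(e)\cong H^*(\widehat E)$.*

*Proof.* Let $Y\subseteq\|\mathcal B\|\times\|P\|$ be the subcomplex with cells $\sigma\times\tau$, where $(\sigma,\tau)$ is a pair and $\tau\neq\varnothing$. Consider the projection
$$\pi:\ X=(Y\times S^\infty)/\pm\ \longrightarrow\ \|\mathcal B\|\times\mathbb RP^\infty .$$
The target has cohomology ring $A[t]$, and $\pi^*t$ is the class of the double cover $Y\times S^\infty\to X$.

Give $S^\infty$ its usual cell structure, with two antipodal cells $\pm c_j$ in each dimension. The cells of $X$ are then the $\sigma\times\tau\times c_j$, and those of the target are the $\sigma\times c_j$. Read the coefficient of $t^j$ in $\varphi(\sigma,\tau)$ as a value on $\sigma\times\tau\times c_j$, or on $\sigma\times c_j$ if $\tau=\varnothing$.

The three operators in (1) are now the coboundaries in the three factors, except that deleting the only element of $\tau$ is pullback by $\pi$. So $K$ is the mapping cone of this pullback on cellular cochains, and there is an exact sequence
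$$\cdots\to H^m(K)\xrightarrow{\ \varepsilon_*\ }H^m(\|\mathcal B\|\times\mathbb RP^\infty)\xrightarrow{\ \pi^*\ }H^m(X)\to H^{m+1}(K)\to\cdots .$$
By Step 2, $\varepsilon_*$ is the map $au\mapsto ae$. It is injective because $e$ is monic. Hence $\pi^*$ induces $A[t]/(e)\cong H^*(X)$.

To pass from $X$ to $\widehat E$, we apply McCord's criterion to the equivariant map $\mu\times\mu:Y\to E$. The preimage of $E_{\ge(S,Z)}$ consists of the points $(b,z)\in Y$ with $\mu(b)\ge S$ and $\mu(z)\ge Z$. Contract it in three moves.

1. Shrink to zero the barycentric coordinates of $b$ outside $\mathcal B_{\ge S}$ and those of $z$ outside $P_{\ge Z}$, renormalizing the others.
2. Move $b$ along a straight line to the vertex $S$.
3. Move $z$ along a straight line to the vertex $Z$.

These moves stay in $Y$ because, respectively, $Y$ is a subcomplex, $R_{\mu(b)}\subseteq R_S$, and $Z\in R_S$. They also preserve the two inequalities.

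So $Y\times S^\infty\to Y\to E$ is an equivariant weak equivalence between the total spaces of two double covers. The induced map $X\to\widehat E$ is therefore a weak equivalence. It commutes with the projections to $\mathcal B$ and pulls $w$ back to $\pi^*t$. ∎

**Proof of (a).** Since $e$ is monic of degree $\ell$, Proposition 2 gives the basis. It also shows that the classes $w_i$ of the theorem are the coefficients of $e$. Naturality follows by restricting the relation $e(w)=0$ and using uniqueness.

**Proof of (b).** The map $S(\gamma)\to E$, $(W,v)\mapsto(M_W,\operatorname{sign}v)$, is continuous and equivariant, and it covers $f$. The induced map $\mathbb P(\gamma)\to\widehat E$ pulls the relation $e(w)=0$ back to
$$x^\ell+(f^*w_1)x^{\ell-1}+\dots+f^*w_\ell=0.$$
Hence $f^*w_i=w_i(\gamma)$.

**Proof of (c).** Put $t=1$ in Proposition 1:
$$(1+w_1+\dots+w_\ell)(1+v_1+\dots+v_d)=1.$$

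**Proof of (d).** By (c) and Borel's presentation, $w_i(\gamma)\mapsto w_i$ defines a unique ring homomorphism $s$. By (b), $f^*s$ fixes the generators. ∎

## 4. Two by-products

### A local formula

For each $S$, choose a cocycle $\zeta_S$ generating $\widetilde H^{\ell-1}(\|R_S\|)$. Choose also a linear map $h_S$ of degree $-1$ on the augmented cochains of $\|R_S\|$ that sends each coboundary to a primitive. The $\zeta_S$ form an element $\zeta\in K$ in column $0$ and row $\ell$. Let $h$ act on $K$ by applying $h_{\max\sigma}$ to $\varphi(\sigma,\cdot)$, linearly in $t$. Then
$$e=\bigl[\varepsilon\,(hD_h)^\ell\zeta\bigr].$$

Indeed, put $u_k=(hD_h)^k\zeta$, which lies in row $\ell-k$. By Step 2, $D_hu_0$ is a vertical coboundary, so $D_vu_1=D_hu_0$. If $D_vu_k=D_hu_{k-1}$, then $D_hu_k$ is a vertical cocycle below row $\ell$, and hence a vertical coboundary. It equals $D_vu_{k+1}$ for $k<\ell$ and vanishes for $k=\ell$. So $u_0+\dots+u_\ell$ is a cocycle. By (2) it represents $u$, and the formula follows.

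The resulting cocycle for $w_i$ is local: its value on a chain depends only on the data chosen for the separoids in that chain. Compare Mnëv's formula for the Euler class of a PL sphere bundle [10].

### Whitney duality

The separations $L_S=P\setminus R_S$ form a second family of homology spheres. Indeed, the coordinate hyperplanes cut $\Sigma$ into a regular cell complex with face poset $P$. So $\|P\|\cong\Sigma$ equivariantly, and $\|L_S\|\cong\Sigma\setminus\Sigma_S$. By Alexander duality, $\|L_S\|$ has the cohomology of $S^{d-1}$.

Thus (i) and (ii) hold for the family $L_S\subseteq P^{\mathrm{op}}$ over $\mathcal B^{\mathrm{op}}$, with $d$ in place of $\ell$. Propositions 1 and 2 use only (i) and (ii), so they give a monic polynomial $e_L\in A[t]$ of degree $d$. Its coefficients are the Stiefel–Whitney classes of this family. Strausz [12] asks whether the total classes $w(R)=e(1)$ and $w(L)=e_L(1)$ are inverse to each other.

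**Proposition 3.** *We have $e_L=q$. In particular, $w(R)\,w(L)=1$.*

*Proof.* Put $E'=(\mathcal B\times P)\setminus E$. The space $\|\mathcal B\times P\|/\pm\cong\|\mathcal B\|\times\mathbb RP^{N-1}$ has cohomology $A[t]/(t^N)$. By Proposition 2 and naturality of $\mu$, the class $e$ vanishes on $\|E\|/\pm$, and $e_L$ vanishes on $\|E'\|/\pm$.

The subcomplexes $\|E\|$ and $\|E'\|$ are induced on complementary vertex sets. Hence the complement of each deformation retracts equivariantly onto the other, and these two open complements cover $\|\mathcal B\times P\|$. The relative cup product gives $e\,e_L=0$ in $A[t]/(t^N)$.

Since $e\,e_L$ is monic of degree $N$, it equals $t^N=eq$. Cancelling the monic polynomial $e$ gives $e_L=q$. ∎
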